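\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\rad}{{\rm rad}}

\title{On Radiation in the Exponent\\ of the Gravitational S-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The two-body matrix element of $\hat N=-i\hbar\log\hat S$ generates the gravitational scattering angle through third Post-Minkowskian order, but radiation spoils this relation at fourth order. We determine what replaces it to all orders in Newton's constant. At first order in the mass ratio the matrix element equals the radial action plus an integral of the graviton spectrum against an elementary function of the Regge-Wheeler-Zerilli phase shifts, the geodesic angle and the geodesic time delay. This gives its relation to the physical angle, as well as all of its infrared poles. For arbitrary masses and velocities we show that, after subtraction of the Coulomb phase, its Post-Minkowskian series diverges for almost every subtraction scale. In the quadrupole approximation we compute it explicitly to sixth Post-Minkowskian order. In that approximation the series for the physical angle converges, and the divergence is created by the operator logarithm.}

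\begin{document}
\maketitle
\flushbottom
\newpage

\section{Introduction}

Amplitude and worldline methods have now carried the Post-Minkowskian expansion of classical two-body scattering to fifth order in Newton's constant $G_N$~\cite{Driesse,Full5PM}. One of the tools to come out of this program is the exponential representation $\hat S=\exp(i\hat N/\hbar)$ of Damgaard, Plant\'e and Vanhove~\cite{DPV}, which was prompted by the amplitude-action relation of Bern et al.~\cite{Bern}. They proposed that the two-body matrix element of $\hat N$ in impact-parameter space, denoted $\bar N$ and now often called the Magnusian, is the radial action. The scattering angle would then be $\chi=-\partial\bar N/\partial J$. They verified this to third Post-Minkowskian order, radiation reaction included.

Without radiation the proposal is now known to hold to all orders~\cite{DHPV,KKKL,KPSS}. With radiation it fails at fourth order~\cite{DHPV}. Observables then involve matrix elements with external gravitons, which can be included order by order through nested brackets~\cite{DHPV,KimRad,AGS}, and $\bar N$ is tied to the on-shell action by an exact but implicit relation~\cite{KPSS,KimSymp}. Gonzo, Mogull and Sauer~\cite{GMS} have recently computed $\bar N$ at fourth order with spin, and have traced its infrared pole to Coulomb phases on the two sides of a hard $S$-matrix. Assuming that this factorization persists, Guo and Kim~\cite{GuoKim} have predicted leading poles at higher orders in terms of Bernoulli numbers. The self-force expansion of $\hat N$ has been set up in ref.~\cite{GM}, and related generators for radiation-reaction dynamics are studied in refs.~\cite{Blanco,Placidi}. To our knowledge the finite radiative part of $\bar N$ has not been determined beyond fourth order, and it is not known whether its series converges.

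We shall address both questions. At first order in the mass ratio we find $\bar N$ to all orders in $G_N$, and at any velocity, in terms of the radial action and standard quantities of black-hole perturbation theory. The result is eq.~\eqref{main}, and eq.~\eqref{mainangle} is the corresponding all-order replacement for the angle formula of ref.~\cite{DPV}. For arbitrary masses we show that the series for the infrared-subtracted $\bar N$ cannot converge, except possibly for a set of subtraction scales of measure zero.

The idea is to work at fixed total energy and angular momentum. The massive particles then drop out, and $\hat N$ becomes a Hamiltonian for the gravitons alone. We set this up in section~\ref{sec:red} and solve the resulting problem at first order in the mass ratio in section~\ref{sec:sf}. Section~\ref{sec:ir} treats the infrared poles and the large orders. In section~\ref{sec:quad} we evaluate the formulas for quadrupole radiation and compare with known results.

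\section{The exponent at fixed energy and angular momentum}\label{sec:red}

We consider two scalars coupled to Einstein gravity in $D=4-2\epsilon$ dimensions. We write $s=E^2=m_1^2+m_2^2+2m_1m_2\sigma$ and $J=pb$, where $p$ is the center-of-mass momentum and $b$ the impact parameter. All identities below are between formal power series in $G_N^{1/2}$, with coefficients defined by dimensional regularization. The masses are constant, so there is no horizon absorption. Counterterms, when needed, carry the powers of $G_N$ dictated by dimensional analysis.

We take over two properties of $\hat N$ from earlier work. First, its classical limit is a real function $N$ on the phase space of incoming particles and waves. The classical scattering map is the unit-time flow of the Hamiltonian $-N$, and $\bar N$ is the value of $N$ when there is no incoming wave~\cite{KKKL,KimRad,AGS,Brandhuber,OchirovShi}. Like the $S$-matrix, $N$ respects Poincar\'e transformations, parity and time reversal. Second, as in refs.~\cite{DPV,DHPV}, there is no term of order $G_N^{1/2}$. Three-point amplitudes vanish for real momenta, and gravitons of exactly zero frequency drop out when $\epsilon$ is sent to zero last. Thus $N=\mathcal O(G_N)$, and the term linear in the wave is a five-point matrix element of order $G_N^{3/2}$.

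We set the total three-momentum to zero and place the origin at the center of inertia of the two particles. The remaining canonical variables are the relative position and momentum $(\vec r,\vec p\,)$ of the pair in its own rest frame~\cite{BT} and the wave amplitudes $a_k$. It suffices to consider configurations that are invariant under all orthogonal transformations fixing the scattering plane, since the flow of $N$ preserves them. The vectors $\vec r$ and $\vec p$ then lie in the $xy$-plane.

The label $k=(\omega,\ell,m,\pm)$ denotes a spherical wave of electric or magnetic type.\footnote{In $D$ dimensions the last label runs over the scalar, vector and tensor harmonics and their remaining quantum numbers.} Sums over $k$ include $\int_0^\infty d\omega$, and $u\cdot v=\sum_ku_kv_k$. We normalize the amplitudes so that the canonical one-form is $\vec p\cdot d\vec r-\Im(\bar a\cdot da)$. If $K^\mu$ is the four-momentum of the wave and $s_{12}(|\vec p\,|)$ the squared invariant mass of the pair, then
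\begin{equation}\label{charges}
E=\sqrt{s_{12}+\vec K^2}+\sum_k\omega|a_k|^2,\qquad J=(\vec r\times\vec p\,)_z+\sum_km|a_k|^2 .
\end{equation}

The flow of $J$ rotates $\vec p$, while the flow of $E$ moves $\vec r$ along $\vec p$. Every state is therefore reached in a unique way from the slice on which $\vec p$ points along the positive $x$-axis and $\vec r\cdot\vec p=0$, by free evolution for a time $T$ and rotation by an angle $\Phi$. Let $z_k$ be the value of $a_k$ on this slice. Since $\vec p\cdot d\vec r$ vanishes on the slice, and since $E$ and $J$ generate the shifts of $T$ and $\Phi$, the symplectic form is
\begin{equation}
dE\wedge dT+dJ\wedge d\Phi-d\Im(\bar z\cdot dz).
\end{equation}
In these canonical coordinates the conservation laws say that $N$ does not depend on $T$ or $\Phi$.

Time reversal combined with $x\to-x$ preserves $E$, $J$ and the slice. It acts antilinearly on each mode, and we choose the phases of the modes so that it sends $z_k$ to $\bar z_k$. It reverses the symplectic form and inverts the scattering map, so it leaves $N$ invariant. We thus have
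\begin{equation}\label{taylor}
N=\bar N+n\cdot(z+\bar z)+\bar z\cdot\Theta z+\frac12\left(z\cdot\Sigma z+\bar z\cdot\Sigma\bar z\right)+\mathcal O(z^3),
\end{equation}
where the vector $n$ and the symmetric kernels $\Theta$ and $\Sigma$ are real functions of $E$ and $J$.

Hamilton's equations for scattering without incoming radiation now read
\begin{equation}\label{flow}
\dot z_k\equiv\frac{dz_k}{d\lambda}=i\frac{\partial N}{\partial\bar z_k},\qquad z(0)=0,\qquad 0\le\lambda\le1,
\end{equation}
while the scattering angle $\chi=\Delta\Phi$ and the time delay $\tau=-\Delta T$ are
\begin{equation}\label{average}
\chi=-\int_0^1d\lambda\,\frac{\partial N}{\partial J}\bigg|_{z(\lambda)},\qquad
\tau=\int_0^1d\lambda\,\frac{\partial N}{\partial E}\bigg|_{z(\lambda)} .
\end{equation}
The final relative momentum is here measured in the rest frame of the recoiling pair. The angle therefore agrees with the usual relative angle~\cite{BDG} up to terms quadratic in the recoil velocity, which are of order $G_N^6$ and of fourth order in the mass ratio.

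Let $\beta=z(1)$ be the outgoing wave, and define
\begin{equation}\label{area}
I_r\equiv\int_0^1d\lambda\left[N-\Im(\bar z\cdot\dot z)\right]=\bar N-\int_0^1d\lambda\,\Im(\bar z\cdot\dot z),
\end{equation}
where we used that $N$ is constant along its own flow. When $E$ and $J$ are varied, eq.~\eqref{flow} reduces the contribution of $\delta z$ to the boundary term $-\Im(\bar\beta\cdot\delta\beta)$. Hence
\begin{equation}\label{exact}
\tau\,dE-\chi\,dJ=dI_r+\Im(\bar\beta\cdot d\beta)
\end{equation}
for all masses and to all orders. Eq.~\eqref{area} is the counterpart in our variables of the relation between action and generator in refs.~\cite{KPSS,KimSymp}. The last term of eq.~\eqref{exact} is a Berry connection of the kind found in coherent-state treatments of radiation~\cite{Cristofoli,DHRVop,Moynihan}.

As a first application, let us expand eq.~\eqref{average} in $\lambda$. The term of order $\lambda^j$ is a sum over trees with $j+1$ vertices, each vertex being a Taylor coefficient of eq.~\eqref{taylor} or its $J$-derivative. Odd $j$ do not occur, because $z(-\lambda)=\bar z(\lambda)$. A tree with more than one vertex has at least two leaves, each of order $G_N^{3/2}$, so $j=4$ first contributes at order $G_N^6$. Inserting $z=i\lambda n-\frac12\lambda^2(\Theta-\Sigma)n+\mathcal O(\lambda^3)$ we get
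\begin{equation}\label{five}
\chi=-\partial_J\bar N+\frac13\,\partial_Jn\cdot(\Theta-\Sigma)n-\frac13\,n\cdot(\partial_J\Theta-\partial_J\Sigma)n+\mathcal O(G_N^6).
\end{equation}
The correction begins at order $G_N^4$, in agreement with refs.~\cite{DPV,DHPV}, and these two terms account for it through fifth order for any masses.

\section{Phase shifts and fluxes}\label{sec:sf}

We next keep all orders in $G_N$ and expand instead in $\nu=m_1/m_2$, at fixed $m_2$, $\sigma$, $b$ and $\epsilon$. The probe limit of $\bar N$ is the geodesic radial action $I_0=\mathcal O(\nu)$, and we write
\begin{equation}
\chi_0=-\partial_JI_0,\qquad\tau_0=\partial_EI_0 .
\end{equation}
First order in the mass ratio means order $\nu^2$ in $\bar N$ and order $\nu$ in $\chi$. Rather than summing cuts, we shall find the scattering map directly and then take its logarithm.

The emitted wave is of order $\nu$, so we need the map for incoming waves $z=\mathcal O(\nu)$. Such a wave carries energy and angular momentum of order $\nu^2$, and the light body follows its geodesic up to corrections of order $\nu$. The wave itself obeys the Einstein equations linearized around the Schwarzschild field of the heavy body, with that geodesic as source~\cite{RW,Zerilli}. By linearity and spherical symmetry,
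\begin{equation}
a_k^{\rm out}=e^{2i\delta_k}a_k^{\rm in}+\alpha_k+\mathcal O(\nu^2).
\end{equation}
Here $\delta_k=\delta_{\ell\pm}(\omega)$ are the Zerilli and Regge-Wheeler phase shifts. They are real in the absence of absorption, and their expansion in $G_N$ is equivalent to that of the gravitational Compton amplitude~\cite{Bautista,Brunello}. The amplitude $\alpha_k$ is the retarded wave emitted by the geodesic, so that
\begin{equation}\label{fluxes}
|\alpha_k|^2=\frac1\omega\frac{dE_{\ell m\pm}}{d\omega},\qquad E^\rad=\sum_k\omega|\alpha_k|^2,\qquad J^\rad=\sum_km|\alpha_k|^2 .
\end{equation}
Note that $J^\rad$ counts only gravitons of non-zero frequency, and starts at order $G_N^3$.

To this accuracy $\vec K^2$ can be dropped from eq.~\eqref{charges}, which gives $z_k=e^{i\omega T+im\Phi}a_k$. During the scattering $(T,\Phi)$ goes from $(0,0)$ to $(-\tau_0,\chi_0)+\mathcal O(\nu)$. The scattering map is therefore
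\begin{equation}\label{map}
z_k\longmapsto e^{i\Theta_k}z_k+\beta_k+\mathcal O(\nu^2),\qquad\beta_k=e^{im\chi_0-i\omega\tau_0}\alpha_k,
\end{equation}
where
\begin{equation}\label{theta}
\Theta_k=2\delta_{\ell\pm}(\omega)+m\chi_0-\omega\tau_0 .
\end{equation}
This is the change in the total scattering phase when one graviton is added at fixed $E$ and $J$. The graviton contributes its own phase shift, and it takes energy $\hbar\omega$ and angular momentum $\hbar m$ away from the orbit.

At any given order in $G_N$ the logarithm of the map is a finite combination of its iterates. In the variables $z/\nu$ the limit $\nu\to0$ thus commutes with the logarithm. The limiting map~\eqref{map} rotates and displaces each mode separately, and so its generator is a sum of forced oscillators,
\begin{equation}\label{osc}
N=\bar N+\sum_k\left[n_k(z_k+\bar z_k)+\Theta_k|z_k|^2\right]+\mathcal O(\nu^3).
\end{equation}
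The solution of eq.~\eqref{flow}, and the relation that fixes $n_k$, are
\begin{equation}\label{solution}
z_k(\lambda)=n_k\frac{e^{i\lambda\Theta_k}-1}{\Theta_k},\qquad
\beta_k=ie^{i\Theta_k/2}\,\frac{2\sin(\Theta_k/2)}{\Theta_k}\,n_k .
\end{equation}
It follows that $\Im(\bar z_k\dot z_k)=n_k^2(1-\cos\lambda\Theta_k)/\Theta_k$, and eq.~\eqref{area} becomes
\begin{equation}\label{diff}
\bar N-I_r=\sum_kn_k^2\,\frac{\Theta_k-\sin\Theta_k}{\Theta_k^2}=\sum_k|\alpha_k|^2f(\Theta_k),
\end{equation}
with
\begin{equation}\label{f}
f(\Theta)=\frac{\Theta-\sin\Theta}{4\sin^2(\Theta/2)}=-\frac{d}{d\Theta}\left(\frac\Theta2\cot\frac\Theta2\right)
=\sum_{j=1}^\infty\frac{|B_{2j}|}{(2j-1)!}\Theta^{2j-1}.
\end{equation}
The $B_{2j}$ are Bernoulli numbers, and the series begins as $\Theta/6+\Theta^3/180$.

It remains to identify $I_r$. The radial action of ref.~\cite{DPV} is the WKB phase of elastic scattering. Let $\exp(2i\delta_{\rm el}/\hbar)$ be the elastic $S$-matrix element at fixed $E$ and $J$. In the classical limit $2\delta_{\rm el}$ is the stationary value of the coherent-state action $\int_0^1d\lambda\,(N+i\bar z\cdot\dot z)$, with $z$ and $\bar z$ independent and $z(0)=\bar z(1)=0$. For eq.~\eqref{osc} the terms containing $\bar z$ cancel by the equation of motion, and $z$ is again given by eq.~\eqref{solution}. Thus
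\begin{equation}\label{elastic}
2\delta_{\rm el}=\bar N+\sum_kn_k^2\,\frac{e^{i\Theta_k}-1-i\Theta_k}{i\Theta_k^2}=I_r+\frac i2\sum_k|\alpha_k|^2 ,
\end{equation}
so that $I_r=2\Re\delta_{\rm el}$ is indeed the radial action to this order in $\nu$.\footnote{With $\epsilon\to0$ taken last, $I_r$ contains the radiation-reaction terms usually attributed to static modes, as it does in ref.~\cite{DPV}. It differs by these terms from the conservative action of ref.~\cite{GMS}. We shall see this explicitly in section~\ref{sec:quad}.} We have arrived at
\begin{equation}\label{main}
\bar N=I_r+\sum_{\ell,m,\pm}\int_0^\infty\frac{d\omega}{\omega}\,\frac{dE_{\ell m\pm}}{d\omega}\,
f\big(2\delta_{\ell\pm}(\omega)+m\chi_0-\omega\tau_0\big)+\mathcal O(\nu^3),
\end{equation}
valid to all orders in $G_N$ and for all $\sigma>1$.

The angle follows from eq.~\eqref{exact}. Because $n_k$ is real, eq.~\eqref{solution} gives $\Im(\bar\beta_k\partial_J\beta_k)=\frac12|\alpha_k|^2\partial_J\Theta_k$. The phase shifts do not depend on $J$, and $\partial_J\tau_0=-\partial_E\chi_0$. Hence
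\begin{equation}\label{mainangle}
\chi=-\frac{\partial}{\partial J}\Big[\bar N-\sum_k|\alpha_k|^2f(\Theta_k)\Big]
-\frac12\left(E^\rad\frac{\partial\chi_0}{\partial E}+J^\rad\frac{\partial\chi_0}{\partial J}\right)+\mathcal O(\nu^2).
\end{equation}
Everything that corrects $-\partial_J\bar N$ is fixed by geodesic motion and linear perturbation theory. Written in terms of $I_r$, eq.~\eqref{mainangle} has the form of the linear-response formula of Bini and Damour~\cite{BD}, which we have not used in deriving it.

Through fifth Post-Minkowskian order only the first term of $f$ is needed, and at order $\nu^2$
\begin{equation}
\bar N=I_r+\frac16\Big(\chi_0J^\rad-\tau_0E^\rad+\sum_k2\delta_k|\alpha_k|^2\Big)+\mathcal O(G_N^6).
\end{equation}
At order $G_N^4$ the correction is the classical value of the term $-[\hat N_0^\rad,[\hat N_0^\rad,\hat N_0]]/12\hbar^2$ in eq.~(2.9) of ref.~\cite{DHPV}.

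\section{Infrared logarithms and large orders}\label{sec:ir}

Both $\tau_0$ and $\delta_k$ diverge in four dimensions because of the long range of gravity. The divergence is governed by Weinberg's Coulomb phase~\cite{Weinberg}, a sum over all pairs of particles. A pair containing a graviton contributes $2G_N\,p_i\cdot p_j$, so for two scalars and any number of gravitons the sum is
\begin{equation}
W=W_0(s_{12})+G_N(s-s_{12}),\qquad W_0(s)=G_Nm_1m_2\,\frac{2\sigma^2-\frac{2}{D-2}}{\sqrt{\sigma^2-1}} .
\end{equation}
Since $s-s_{12}=2EK^0-K^2$, we have
\begin{equation}\label{Wexp}
W=W_0(s)+\kappa\sum_k\omega|z_k|^2+\mathcal O(z^4),\qquad\kappa=2G_NE-\partial_EW_0 .
\end{equation}
In four dimensions
\begin{equation}
\kappa=G_NE\,c(\sigma),\qquad c(\sigma)=2-\frac{\sigma(2\sigma^2-3)}{(\sigma^2-1)^{3/2}} .
\end{equation}
As $c'(\sigma)=-3(\sigma^2-1)^{-5/2}$ and $c(\infty)=0$, this is positive for every $\sigma>1$.

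Following ref.~\cite{GMS} we remove half of the Coulomb phase on each side of the $S$-matrix, and define
\begin{equation}\label{subtract}
e^{i\hat N_R/\hbar}=e^{i\Lambda\hat W/2\hbar}\,e^{i\hat N/\hbar}\,e^{i\Lambda\hat W/2\hbar},\qquad
\Lambda=\frac1\epsilon+\gamma_E+\log\pi R^2 ,
\end{equation}
where $R$ is an arbitrary length. The tree-level term $W_0\Gamma(-\epsilon)(\pi b^2)^\epsilon$ of $\bar N$ is then replaced by $W_0\log(R^2/b^2)$ in $\bar N_R$.

\subsection{First order in the mass ratio}

By eq.~\eqref{Wexp}, each outer factor in eq.~\eqref{subtract} rotates $z_k$ by the angle $\Lambda\kappa\omega/2$ and adds $\Lambda W_0/2$ to $2\delta_{\rm el}$. The derivation of eq.~\eqref{main} therefore gives
\begin{equation}\label{NR}
\bar N_R=I_r+\Lambda W_0+\sum_k|\alpha_k|^2f(\Theta^R_k)+\mathcal O(\nu^3),\qquad\Theta_k^R=\Theta_k+\Lambda\kappa\omega .
\end{equation}

We now use the standard infrared properties of the ingredients. The only poles of $I_0$ and $2\delta_k$ are $-W_0/\epsilon$ and $-2G_Nm_2\omega/\epsilon$~\cite{Weinberg}, while the physical angle and the energy spectrum are finite. Hence $\Theta_k^R$ is finite. So is $I_r+\Lambda W_0$, because eq.~\eqref{mainangle} shows that $\partial_JI_r$ is finite, and a $J$-independent pole can occur only at tree level on dimensional grounds.

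The remaining possible source of poles is the endpoint $\omega=0$, where $|\alpha_k|^2\sim1/\omega$. The limit of $\omega|\alpha_k|^2$ is proportional to the squared modulus of a multipole of the memory. Since the memory is a real tensor on the sphere, this limit is even in $m$. On the other hand $f(\Theta_k^R)$ tends to $f(m\chi_0)$, which is odd in $m$. The soft divergence thus cancels between $m$ and $-m$. The corrections are suppressed by $\omega\log\omega$~\cite{SahooSen} and are integrable.

We conclude that at this order in $\nu$ the subtraction~\eqref{subtract} makes the two-body matrix element infrared finite to all orders in $G_N$. The factorization of poles assumed in ref.~\cite{GuoKim} therefore holds here. Moreover, all poles of $\bar N$ beyond tree level, subleading ones included, are obtained by expanding $\sum_k|\alpha_k|^2f(\Theta_k^R-\Lambda\kappa\omega)$.

We can check the relative sign in eq.~\eqref{theta} at this point. By eqs.~\eqref{map} and~\eqref{solution} the phase of $\alpha_k$ is $\delta_k+\frac12(\omega\tau_0-m\chi_0)$ up to a constant. Its pole,
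\begin{equation}
-\frac{G_Nm_2\,\omega}{\epsilon}\left(1+\frac{\sigma(2\sigma^2-3)}{2(\sigma^2-1)^{3/2}}\right),
\end{equation}
is the known infrared phase of the one-loop waveform~\cite{CaronHuot}.

\subsection{Arbitrary masses}\label{sec:div}

We now return to general $m_1$ and $m_2$. We do not assume here that $\bar N_R$ is finite. At fixed masses, $\sigma$ and $J$, write
\begin{equation}\label{series}
\bar N_R=\sum_{r=1}^\infty G_N^r\,P_r(L),\qquad L=\log R^2 .
\end{equation}
The Baker-Campbell-Hausdorff formula expresses $N_R$ through nested Poisson brackets of $N$ and $\Lambda W$. Neither function depends on $T$ or $\Phi$, so the brackets act on $z$ alone. At $z=0$ they become sums over trees whose vertices are Taylor coefficients of $N$ or $\Lambda W$.

Since $W$ has no linear term, every leaf of a tree with more than one vertex is a factor $n=\mathcal O(G_N^{3/2})$. Such a tree with $d$ vertices of type $W$ is therefore of order $\Lambda^dG_N^{d+3}$ or higher in $G_N$. The lowest order is attained only by the chain with $n$ at its two ends and the quadratic term of $W$ at every inner vertex. It follows that $P_{d+3}(L)$ is a polynomial of degree at most $d$, and that its coefficient of $L^d$ comes from that chain alone.

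To sum the chains we may replace $N$ by $n\cdot(z+\bar z)$ and $W$ by $\kappa\sum_k\omega|z_k|^2$. The product~\eqref{subtract} is then a map of the form~\eqref{map} with $\Theta_k=\Lambda\kappa\omega$ and $|\beta_k|=|n_k|$. Its vacuum matrix element $\exp(-n\cdot n/2\hbar)$ has no phase, so by eqs.~\eqref{diff} and~\eqref{elastic} the chains add up to $\sum_kn_k^2f(\Lambda\kappa\omega)$. If $G_N^3\rho(\omega)$ denotes the leading-order energy spectrum, we obtain
\begin{equation}\label{leading}
P_{2j+2}(L)=A_jL^{2j-1}+\ldots,\qquad
\lim_{\epsilon\to0}A_j=\frac{|B_{2j}|}{(2j-1)!}\big(Ec(\sigma)\big)^{2j-1}\int_0^\infty d\omega\,\omega^{2j-2}\rho(\omega).
\end{equation}
These logarithms correspond to the leading poles predicted by Guo and Kim~\cite{GuoKim}, and for $j=1$ to the pole of ref.~\cite{GMS}.

The same counting gives the complete scale dependence at fifth order. The symmetric product~\eqref{subtract} produces only trees with an odd number of vertices, and five vertices cost $G_N^6$. In addition $|\beta_k|^2=n_k^2+\mathcal O(G_N^5)$, because the first correction to $\beta=in$ is real. For any masses we thus have
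\begin{equation}
\bar N_R=\bar N+\Lambda\left(W_0+\frac16\,\kappa E^\rad\right)+\mathcal O(G_N^6),
\end{equation}
where the radiated energy is needed through order $G_N^4$.

Let us now examine the growth of the $A_j$ at $\epsilon=0$. In any fixed direction the leading-order waveform is built from powers of $\omega$, phases linear in $\omega$, and Bessel functions $K_0$ and $K_1$ of positive multiples of $\omega$, integrated over at most one Feynman parameter~\cite{MRV,DHRVop}. It decays exponentially, so all moments of $\rho$ exist, and it is analytic for $\omega>0$. If $\rho$ vanished above some frequency, the waveform would vanish identically, in contradiction with its soft pole. For every $\omega_0>0$ we therefore have
\begin{equation}
\int_0^\infty d\omega\,\omega^{2j-2}\rho\ \ge\ \omega_0^{2j-2}\int_{\omega_0}^\infty d\omega\,\rho\ >\ 0 .
\end{equation}
Together with $|B_{2j}|/(2j-1)!>4j/(2\pi)^{2j}$ and $c(\sigma)>0$, this implies
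\begin{equation}\label{growth}
A_j^{1/(2j-1)}\longrightarrow\infty\qquad\text{as } j\to\infty .
\end{equation}

By itself this does not show that the series~\eqref{series} diverges, since the unknown lower powers of $L$ might cancel the highest one. Such cancellations are limited by a theorem of P\'olya~\cite{Polya}: for a monic polynomial $Q$ of degree $d\ge1$, the set of real $L$ with $|Q(L)|\le h^d$ has Lebesgue measure at most $4h$.

Let $Z$ be the set of real $L$ for which all the $P_r(L)$ have finite limits as $\epsilon\to0$ and the limiting series converges for some $G_N\neq0$. If $Z$ is finite it has measure zero. If it is infinite, Lagrange interpolation shows that each $P_r$ converges coefficient by coefficient to a polynomial, whose leading term for even $r\ge4$ is given by eq.~\eqref{leading}. Every $L$ in $Z$ then belongs, for some positive integer $C$, to the set
\begin{equation}
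Z_C=\left\{L:\ |P_{2j+2}(L)|\le C^{2j-1}\ \text{for all } j\ge1\right\}.
\end{equation}
Applying P\'olya's theorem to $P_{2j+2}/A_j$, the measure of $Z_C$ is at most $4CA_j^{-1/(2j-1)}$ for every $j$. By eq.~\eqref{growth} it is zero, and hence so is the measure of $Z$.

We have thus shown that \emph{for any masses, any $\sigma>1$ and any $J>0$, the Post-Minkowskian series of $\bar N_R$ fails to converge at any non-zero $G_N$, for almost every subtraction scale $R$.} The same holds for $-\partial_J\bar N_R$, because $A_j$ is proportional to $J^{-2j-1}$ and its derivative also obeys eq.~\eqref{growth} in absolute value.

The origin of the divergence is visible in eq.~\eqref{solution}. When $\Theta_k$ is a non-zero multiple of $2\pi$, the oscillator completes a whole number of turns and returns to $z_k=0$. No finite $n_k$ can then describe emission into that mode, and $f$ has a double pole. The term $\Lambda\kappa\omega$ reaches these values at high enough frequency however small $G_N$ is. This is also why eq.~\eqref{main} has to be expanded in $G_N$ before the modes are summed.

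\section{Quadrupole radiation}\label{sec:quad}

We finally evaluate eq.~\eqref{NR} for small relative velocity $v$, keeping
\begin{equation}
x=\frac{\eta}{J},\qquad\eta=\frac{G_Nm_1m_2}{v}
\end{equation}
fixed. Radiation first enters at 2.5 Post-Newtonian (PN) order, through the mass quadrupole with $m=0,\pm2$. The subtracted phase shifts are smaller than the other terms of $\Theta_k^R$ by three powers of $v$ and can be dropped.

The Newtonian angle is $\chi_0=2\arctan x$. The radial action that generates it, and has the subtracted tree-level term $\eta\log(R^2/b^2)$, is
\begin{equation}
I_0+\Lambda W_0=-2J\arctan x+2\eta+\eta\log\frac{m_1^2v^2R^2}{J^2+\eta^2} .
\end{equation}
Differentiating with $\partial_E=(m_1v)^{-1}\partial_v$ we find
\begin{equation}\label{thetaN}
\Theta^R=2m\arctan x+u\,x\left[\mathcal L-\log(1+x^2)\right],\qquad u=\frac{\omega b}{v},\qquad\mathcal L=\log\frac{R^2}{b^2}-2 .
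\end{equation}

We also need $I_r$ at this order. The quadrupole contribution to $2\delta_{\rm el}$ is a self-energy with one Feynman propagator. In $D$ dimensions it is a real constant times
\begin{equation}
\int d\omega\,(-\omega^2-i0)^{\frac52-\epsilon}\,|Q_{ij}(\omega)|^2,
\end{equation}
where $Q_{ij}$ is the quadrupole moment. Its real part is therefore $-\tan(\pi\epsilon)$ times its imaginary part, which is the mechanism found at two loops in ref.~\cite{DHRVsoft}. By eq.~\eqref{elastic} the imaginary part has the soft pole $-(4\epsilon)^{-1}dE/d\omega|_{\omega=0}$. With the zero-frequency limit~\eqref{zfl} we get
\begin{equation}\label{Ir25}
I_r\big|_{\rm 2.5PN}=\frac\pi4\,\frac{dE}{d\omega}\bigg|_{\omega=0}=\frac25\,G_Nm_1^2v^4\sin^2\chi_0=\frac85\,G_Nm_1^2v^4\frac{x^2}{(1+x^2)^2} .
\end{equation}

To reach sixth Post-Minkowskian order we need the first two terms of $f$. The mode sums are worked out in appendix~\ref{app}. In units of $G_Nm_1^2v^4$, and up to terms of order $x^6$, they are
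\begin{align}
\sum_k|\alpha_k|^2\Theta_k^R&=\pi\left(\frac{56}{5}+\frac{37}{15}\mathcal L\right)x^3+\left(\frac{448}{5}+\frac{1568}{45}\mathcal L\right)x^4+\pi\left(\frac{89}{5}+\frac{122}{5}\mathcal L\right)x^5,\label{m1}\\
\sum_k|\alpha_k|^2(\Theta_k^R)^3&=\pi\left(\frac{896}{5}+\frac{588}{5}\mathcal L+\frac{207}{5}\mathcal L^2+\frac{297}{40}\mathcal L^3\right)x^5 .\label{m3}
\end{align}
Adding these to eq.~\eqref{Ir25} with weights $1/6$ and $1/180$, we obtain
\begin{multline}\label{N25}
\bar N_R\big|_{\rm 2.5PN}=G_Nm_1^2v^4\Bigg[\frac85x^2+\pi\left(\frac{28}{15}+\frac{37}{90}\mathcal L\right)x^3+\left(\frac{176}{15}+\frac{784}{135}\mathcal L\right)x^4\\
+\pi\left(\frac{1783}{450}+\frac{118}{25}\mathcal L+\frac{23}{100}\mathcal L^2+\frac{33}{800}\mathcal L^3\right)x^5+\mathcal O(x^6)\Bigg].
\end{multline}
The four terms are of orders $G_N^3$ to $G_N^6$, corresponding to two to five loops.

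The first term can be compared with the radiation-reaction part of $\bar N$ in ref.~\cite{DPV},
\begin{equation}
\frac{2G_N^3m_1^4m_2^4(2\sigma^2-1)^2}{sJ^2}\left[-\frac{11}{3}+\frac{d}{d\sigma}\frac{(2\sigma^2-1)\operatorname{arccosh}\sigma}{\sqrt{\sigma^2-1}}\right].
\end{equation}
The bracket equals $\frac45v^2+\mathcal O(v^4)$, and for $s\to m_2^2$ this is indeed $\frac85G_Nm_1^2v^4x^2$.

There is also a check to all orders in $G_N$. From eqs.~\eqref{Ir25} and~\eqref{Jstat} we see that $\partial_JI_r|_{\rm 2.5PN}=\frac12J^{\rm stat}\partial_J\chi_0$, where $J^{\rm stat}$ is the static part of the four-dimensional loss of angular momentum. In eq.~\eqref{mainangle} it combines with $J^\rad$ into the total loss, and
\begin{equation}\label{chi25}
\chi\big|_{\rm 2.5PN}=\frac{G_Nm_1^2v^4}{J}\,\frac{\mathcal E(x)+x\mathcal J(x)}{1+x^2}=\frac{G_Nm_1^2v^4}{J}\left(\frac{16}{5}x^2+\frac{121\pi}{15}x^3+\ldots\right),
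\end{equation}
with $\mathcal E$ and $\mathcal J$ given in eq.~\eqref{EJ}. This is the known radiation-reaction angle~\cite{BD,BDG}.

The series~\eqref{chi25} converges for $|x|<1$. In contrast, eq.~\eqref{large} shows that the coefficient of $x^{2j+1}\mathcal L^{2j-1}$ inside the bracket of eq.~\eqref{N25} behaves as
\begin{equation}
\frac{32j}{5}\,\frac{(2j+1)!}{(4\pi)^{2j}}
\end{equation}
at large $j$. By the argument of section~\ref{sec:div}, the series~\eqref{N25} diverges for almost every $\mathcal L$. At this order the divergence is thus entirely due to the operator logarithm, and it cancels between the two terms in the square bracket of eq.~\eqref{mainangle}.

\section{Conclusions}

At fixed energy and angular momentum, the exponent of the gravitational $S$-matrix is a Hamiltonian for the radiation field. At first order in the mass ratio it describes independent forced oscillators, whose frequencies are fixed by geodesics and black-hole phase shifts. This has allowed us to extend the relation of ref.~\cite{DPV} between $\bar N$, the radial action and the scattering angle to all Post-Minkowskian orders with radiation included. The same formula contains all infrared poles, and it gives explicit four- and five-loop terms from elementary integrals.

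For arbitrary masses we have shown that the subtracted series diverges for almost every subtraction scale. Resummations should therefore be based on $I_r$ or on observables, and eq.~\eqref{main} states what must first be removed from $\bar N$.

Some questions remain open. Our argument does not exclude convergence on an exceptional set of scales, and it says nothing about the convergence of the complete physical angle. We have not compared eq.~\eqref{main} with the finite parts of the three-loop calculations~\cite{DHPV,GMS}. Finally, the closed formula stops at first order in the mass ratio. At the next order the kernel $\Sigma$ and the anharmonic terms of eq.~\eqref{taylor} enter. Eqs.~\eqref{area} and~\eqref{exact} still hold there, and it would be interesting to evaluate them by perturbing around the oscillator solution.

\appendix
\section{Details of the quadrupole integrals}\label{app}

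Let $\zeta(t)$ be the position on the Kepler hyperbola, written as a complex number, with $r=|\zeta|$ and counterclockwise motion. With $\tilde g(\omega)=\int dt\,e^{i\omega t}g(t)$, the quadrupole formula gives
\begin{equation}
|\alpha_{m=0}|^2=\frac{G_Nm_1^2}{30\pi}\,\omega^5\big|\widetilde{r^2}(\omega)\big|^2,\qquad
|\alpha_{m=\pm2}|^2=\frac{G_Nm_1^2}{20\pi}\,\omega^5\big|\widetilde{\zeta^2}(\mp\omega)\big|^2 .
\end{equation}
For a polynomial $F$ with $F(-\omega,-m)=-F(\omega,m)$ the frequency integral extends to the whole real line,
\begin{equation}\label{pv}
\sum_k|\alpha_k|^2F=\frac{G_Nm_1^2}{5}\ {\rm p.v.}\!\int\frac{d\omega}{2\pi}\,\omega^5\left[\frac16\big|\widetilde{r^2}(\omega)\big|^2F(\omega,0)+\frac12\big|\widetilde{\zeta^2}(-\omega)\big|^2F(\omega,2)\right].
\end{equation}
Every term in the expansion of $f(\Theta^R)$ is of this type, and Parseval's theorem turns it into a single integral along the orbit.

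\subsection{The linear moments}

As $t\to\pm\infty$, $\partial_t^2\zeta^2$ tends to constants $Y_\pm$ with $|Y_\pm|=2v^2$ and $Y_+=e^{2i\chi_0}Y_-$. The two limits of $\partial_t^2r^2$ coincide. Hence
\begin{equation}\label{zfl}
\frac{dE}{d\omega}\bigg|_{\omega=0}=\frac{G_Nm_1^2}{10\pi}|Y_+-Y_-|^2=\frac{8}{5\pi}\,G_Nm_1^2v^4\sin^2\chi_0 .
\end{equation}
The usual quadrupole loss of angular momentum is
\begin{equation}
J^{\rm tot}=\frac{G_Nm_1^2}{5}\int dt\,\Im\left(\partial_t^2\bar\zeta^2\,\partial_t^3\zeta^2\right).
\end{equation}
For $F=m$, the principal value in eq.~\eqref{pv} gives the same integral with the constant $\frac12(Y_++Y_-)$ removed from $\partial_t^2\zeta^2$. Therefore $J^\rad=J^{\rm tot}-J^{\rm stat}$, where
\begin{equation}\label{Jstat}
J^{\rm stat}=\frac{G_Nm_1^2}{5}\Im(\bar Y_-Y_+)=\frac45\,G_Nm_1^2v^4\sin2\chi_0 .
\end{equation}

The total losses on a hyperbola are well known~\cite{Hansen,Turner,BDG}. Writing $E^\rad=m_1^2v^7\mathcal E/m_2$ and $J^{\rm tot}=G_Nm_1^2v^4\mathcal J$, they are
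\begin{equation}\label{EJ}
\begin{aligned}
\mathcal E&=\frac{2x^3}{15}\left[\frac{673}{3}x+425x^3+(37+366x^2+425x^4)\left(\frac\pi2+\arctan x\right)\right],\\
\mathcal J&=\frac{8x}{5}\left[2+15x^2+x(7+15x^2)\left(\frac\pi2+\arctan x\right)\right].
\end{aligned}
\end{equation}
Using $\sin2\chi_0=4x-12x^3+\mathcal O(x^5)$ we find
\begin{equation}\label{EJexp}
\begin{aligned}
\mathcal E&=\frac{37\pi}{15}x^3+\frac{1568}{45}x^4+\frac{122\pi}{5}x^5+\mathcal O(x^6),\\
\frac{J^\rad}{G_Nm_1^2v^4}&=\frac{28\pi}{5}x^2+\frac{224}{5}x^3+12\pi x^4+\mathcal O(x^5).
\end{aligned}
\end{equation}
By eq.~\eqref{thetaN}, the sum $\sum_k|\alpha_k|^2\Theta_k^R$ in units of $G_Nm_1^2v^4$ is the first line times $\mathcal L-\log(1+x^2)$ plus the second line times $2\arctan x$. This gives eq.~\eqref{m1}.

\subsection{The higher moments}

Let $\langle F\rangle$ denote the leading term of $\sum_k|\alpha_k|^2F$ in units of $G_Nm_1^2v^4x^2$. We set $b=v=1$ and eliminate accelerations by $\ddot\zeta=-x\zeta/r^3$, after which we may use the straight line $\zeta=1+it$. With $t=\tan\phi$, $C=\cos\phi$ and $S=\sin\phi$ we have $\partial_t=C^2\partial_\phi$ and
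\begin{equation}
U\equiv\frac{\partial_t^3r^2}{x}=-2SC^2,\qquad V\equiv\frac{\partial_t^3\zeta^2}{x}=-2C^2e^{2i\phi}(S+4iC).
\end{equation}
Their derivatives with respect to $\phi$ are
\begin{equation}
U'=-2C(3C^2-2),\qquad V'=2Ce^{2i\phi}(2+5C^2+10iCS).
\end{equation}
Integrating over $-\pi/2<\phi<\pi/2$, eq.~\eqref{pv} gives
\begin{align}
\langle m^2u\rangle&=\frac25\int d\phi\,\frac{|V|^2}{C^2}=\frac85\int d\phi\,C^2(1+15C^2)=\frac{49\pi}{5},\\
\langle mu^2\rangle&=\frac15\int d\phi\,\Im(\bar VV')=\frac85\int d\phi\,C^4(15C^2-1)=\frac{69\pi}{10},\\
\langle u^3\rangle&=\frac1{30}\int d\phi\,C^2\left(U'^2+3|V'|^2\right)=\frac8{15}\int d\phi\,C^4(4+87C^2-54C^4)=\frac{297\pi}{40}.\label{u3}
\end{align}
Since $m=0,\pm2$, eq.~\eqref{EJexp} also gives $\langle m^3\rangle=4\langle m\rangle=112\pi/5$. Expanding $x^5\langle(2m+u\mathcal L)^3\rangle$ we obtain eq.~\eqref{m3}.

For the highest logarithms we use the leading-order spectrum~\cite{Turner,BG}, which gives
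\begin{equation}
\langle u^{2j-1}\rangle=\frac{32}{5\pi}\int_0^\infty du\,u^{2j}\left[\left(u^2+\frac13\right)K_0^2(u)+3uK_0(u)K_1(u)+(u^2+1)K_1^2(u)\right].
\end{equation}
For $j=1$ and $j=2$ this equals $37\pi/15$ and $297\pi/40$, in agreement with eqs.~\eqref{EJexp} and~\eqref{u3}. The square bracket behaves as $\pi ue^{-2u}$ at large $u$, so that
\begin{equation}\label{large}
\langle u^{2j-1}\rangle\sim\frac{32}{5}\,\frac{(2j+1)!}{2^{2j+2}}\qquad\text{as } j\to\infty .
\end{equation}

\begin{thebibliography}{99}

\bibitem{Driesse}
M.~Driesse, G.~U.~Jakobsen, A.~Klemm, G.~Mogull, C.~Nega, J.~Plefka, B.~Sauer and J.~Usovitsch, \emph{Emergence of Calabi-Yau manifolds in high-precision black hole scattering}, arXiv:2411.11846.

\bibitem{Full5PM}
\emph{Binary black hole dynamics at fifth order in Newton's constant}, arXiv:2612.21281.

\bibitem{DPV}
P.~H.~Damgaard, L.~Plant\'e and P.~Vanhove, \emph{On an exponential representation of the gravitational S-matrix}, JHEP {\bf 11} (2021) 213, arXiv:2107.12891.

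\bibitem{Bern}
Z.~Bern, J.~Parra-Martinez, R.~Roiban, M.~S.~Ruf, C.-H.~Shen, M.~P.~Solon and M.~Zeng, \emph{Scattering amplitudes and conservative binary dynamics at $\mathcal O(G^4)$}, Phys. Rev. Lett. {\bf 126} (2021) 171601, arXiv:2101.07254.

\bibitem{DHPV}
P.~H.~Damgaard, E.~R.~Hansen, L.~Plant\'e and P.~Vanhove, \emph{Classical observables from the exponential representation of the gravitational S-matrix}, JHEP {\bf 09} (2023) 183, arXiv:2307.04746.

\bibitem{KKKL}
J.-H.~Kim, J.-W.~Kim, S.~Kim and S.~Lee, \emph{Classical eikonal from Magnus expansion}, arXiv:2410.22988.

\bibitem{KPSS}
J.-W.~Kim, R.~Patil, T.~Scheopner and J.~Steinhoff, \emph{Magnusian: relating the eikonal phase, the on-shell action, and the scattering generator}, JHEP {\bf 03} (2026) 241, arXiv:2511.05649.

\bibitem{KimRad}
J.-W.~Kim, \emph{Radiation eikonal for post-Minkowskian observables}, arXiv:2501.07372.

\bibitem{AGS}
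F.~Alessio, R.~Gonzo and C.~Shi, \emph{Dirac brackets for classical radiative observables}, arXiv:2506.03249.

\bibitem{KimSymp}
J.-H.~Kim, \emph{Manifest symplecticity in classical scattering}, arXiv:2511.07387.

\bibitem{GMS}
R.~Gonzo, G.~Mogull and B.~Sauer, \emph{Soft factorisation of WQFT and the spinning 4PM Magnusian}, arXiv:2611.25090.

\bibitem{GuoKim}
L.~Guo and S.~Kim, \emph{Magnus weights and web mixing}, arXiv:2612.49897.

\bibitem{GM}
R.~Gonzo and G.~Mogull, \emph{Canonical quantisation of bound and unbound WQFT}, arXiv:2603.05237.

\bibitem{Blanco}
F.~M.~Blanco, \emph{The Magnusian generator for dissipative systems and application to leading 2.5PN radiation-reaction dynamics}, arXiv:2607.24335.

\bibitem{Placidi}
A.~Placidi, \emph{One-cycle radiation-reaction Magnusian for eccentric binaries through relative 1PN order}, arXiv:2609.01713.

\bibitem{Brandhuber}
A.~Brandhuber, G.~R.~Brown, S.~MacDonald, P.~Pichini, G.~Travaglini and P.~Vives Matasan, \emph{The classical limit of the Magnus expansion}, arXiv:2609.40291.

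\bibitem{OchirovShi}
A.~Ochirov and C.~Shi, \emph{Classical dynamics from QFT via Stratonovich-Weyl correspondence}, arXiv:2608.21328.

\bibitem{BT}
B.~Bakamjian and L.~H.~Thomas, \emph{Relativistic particle dynamics. II}, Phys. Rev. {\bf 92} (1953) 1300.

\bibitem{BDG}
D.~Bini, T.~Damour and A.~Geralico, \emph{Radiative contributions to gravitational scattering}, Phys. Rev. D {\bf 104} (2021) 084031, arXiv:2107.08896.

\bibitem{Cristofoli}
A.~Cristofoli, R.~Gonzo, N.~Moynihan, D.~O'Connell, A.~Ross, M.~Sergola and C.~D.~White, \emph{The uncertainty principle and classical amplitudes}, arXiv:2112.07556.

\bibitem{DHRVop}
P.~Di Vecchia, C.~Heissenberg, R.~Russo and G.~Veneziano, \emph{Classical gravitational observables from the eikonal operator}, arXiv:2210.12118.

\bibitem{Moynihan}
N.~Moynihan, \emph{Inclusive radiation and backreaction from the phase-space S-matrix}, arXiv:2608.21318.

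\bibitem{RW}
T.~Regge and J.~A.~Wheeler, \emph{Stability of a Schwarzschild singularity}, Phys. Rev. {\bf 108} (1957) 1063.

\bibitem{Zerilli}
F.~J.~Zerilli, \emph{Gravitational field of a particle falling in a Schwarzschild geometry analyzed in tensor harmonics}, Phys. Rev. D {\bf 2} (1970) 2141.

\bibitem{Bautista}
Y.~F.~Bautista, M.~Driesse, K.~Haddad and G.~U.~Jakobsen, \emph{Gravitational wave scattering at $\mathcal O(G^4)$: Murua construction and elliptics}, arXiv:2606.27544.

\bibitem{Brunello}
G.~Brunello, M.~Meo and S.~Smith, \emph{Gravitational Compton scattering at the fifth post-Minkowskian order}, arXiv:2608.17946.

\bibitem{BD}
D.~Bini and T.~Damour, \emph{Gravitational radiation reaction along general orbits in the effective one-body formalism}, Phys. Rev. D {\bf 86} (2012) 124012, arXiv:1210.2834.

\bibitem{Weinberg}
S.~Weinberg, \emph{Infrared photons and gravitons}, Phys. Rev. {\bf 140} (1965) B516.

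\bibitem{SahooSen}
B.~Sahoo and A.~Sen, \emph{Classical and quantum results on logarithmic terms in the soft theorem in four dimensions}, JHEP {\bf 02} (2019) 086, arXiv:1808.03288.

\bibitem{CaronHuot}
S.~Caron-Huot, M.~Giroux, H.~S.~Hannesdottir and S.~Mizera, \emph{What can be measured asymptotically?}, JHEP {\bf 01} (2024) 139, arXiv:2308.02125.

\bibitem{MRV}
S.~Mougiakakos, M.~M.~Riva and F.~Vernizzi, \emph{Gravitational Bremsstrahlung in the post-Minkowskian effective field theory}, Phys. Rev. D {\bf 104} (2021) 024041, arXiv:2102.08339.

\bibitem{Polya}
G.~P\'olya, \emph{Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete}, Sitzungsber. Preuss. Akad. Wiss. (1928) 228. See also M.~Aigner and G.~M.~Ziegler, \emph{Proofs from THE BOOK} (Springer), chapter ``A theorem of P\'olya on polynomials''.

\bibitem{DHRVsoft}
P.~Di Vecchia, C.~Heissenberg, R.~Russo and G.~Veneziano, \emph{Radiation reaction from soft theorems}, Phys. Lett. B {\bf 818} (2021) 136379, arXiv:2101.05772.

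\bibitem{Hansen}
R.~O.~Hansen, \emph{Post-Newtonian gravitational radiation from point masses in a hyperbolic Kepler orbit}, Phys. Rev. D {\bf 5} (1972) 1021.

\bibitem{Turner}
M.~Turner, \emph{Gravitational radiation from point-masses in unbound orbits: Newtonian results}, Astrophys. J. {\bf 216} (1977) 610.

\bibitem{BG}
D.~Bini and A.~Geralico, \emph{Frequency domain analysis of the gravitational wave energy loss in hyperbolic encounters}, arXiv:2108.02472.

\end{thebibliography}

\end{document}
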